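\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\op}{{\rm op}}
\newcommand{\coho}{{\rm coho}}

\begin{document}
\title{Representability by finitely many cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite dimensional algebra, X.W. Chen proved that the bounded homotopy category of projective modules and the bounded derived category are dual via locally-finite cohomological functors, and deduced a $2$-categorical duality for triangle functors. We give a short and self-contained proof of both theorems, which stays inside bounded derived categories. The representing objects are built by finitely many mapping cones and one truncation.
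\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. We write $\K_A=\mathbf{K}^b(A\mbox{-proj})$ for the bounded homotopy category of finitely generated projective left $A$-modules, and $\D_A=\mathbf{D}^b(A\mbox{-mod})$ for the bounded derived category of finitely generated left $A$-modules. These categories differ when $A$ has infinite global dimension, but each one is recovered from the other. Indeed, by \cite[Theorem 2.8]{Chen} the Hom pairing induces equivalences
\begin{align}\label{equ:dual}
\D_A\stackrel{\sim}\longrightarrow \coho(\K_A^\op) \quad \mbox{and} \quad \K_A^\op\stackrel{\sim}\longrightarrow \coho(\D_A),
\end{align}
where ``$\coho$'' stands for the category of locally-finite cohomological functors. They lead to the following main theorem of \cite{Chen}, which is modelled on the work \cite{Ball} on projective schemes.

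\vskip 5pt

\noindent {\bf Theorem} (Chen). {\em Consider the strict $2$-categories $\mathbb{K}^b$ and $\mathbb{D}^b$ of finite dimensional algebras, in which the morphisms from $A$ to $B$ form the category of triangle functors $\K_A\rightarrow \K_B$ and $\D_A\rightarrow \D_B$, respectively. Then taking pseudo-adjoints is a duality between $\mathbb{K}^b$ and $\mathbb{D}^b$, which fixes the objects and reverses the $1$-morphisms and the $2$-morphisms.}

\vskip 5pt

Our aim is to give a simpler proof of (\ref{equ:dual}) and of this theorem; see Theorems \ref{thm:1} and \ref{thm:2}. The isomorphism between the triangle autoequivalence groups of $\D_A$ and $\K_A$ follows at once; see Corollary \ref{cor:auto}.

The difficulty lies in representability. In \cite{Chen}, a consequence of Brown representability from \cite{CKN, Ball} is applied to two compactly generated categories: the unbounded derived category, and the homotopy category of injective modules \cite{Kr}. One then has to determine the locally-finite objects in both, and to exclude phantom morphisms. The equivalences (\ref{equ:dual}) are also special cases of the much more general result \cite[Theorem 1.4]{Nee}, which rests on approximability and homotopy colimits; a variant using homotopy limits is given in \cite{CSZ}. For functors on $\D_A$, one may instead invoke the representability theorem for strongly generated categories; see \cite[Corollary 4.18]{Rou} and \cite{BV}.

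We use none of these results, and no infinite coproducts or limits of objects. Both equivalences come from Proposition \ref{prop:rep}, whose proof is a finite induction. We start with a complex whose cohomology maps onto the prescribed one. Each mapping cone pushes the unwanted cohomology down by one degree. After finitely many steps, it lies in degrees where the functor vanishes, and we truncate it away. A functor given only on $\K_A$ is first extended to $\D_A$, by composing it with a single brutal truncation; see Lemma \ref{lem:ext}.

We mention the origins of the ingredients. Killing a kernel by a cone is the classical step in Brown's argument \cite{Br, Nee96}; the point here is that a truncation ends the process. Computing morphisms by brutal truncations is well known; see \cite[Lemma 3.6]{Ball} and compare \cite{Kr20}. Lemma \ref{lem:ext} is close in spirit to the virtual $t$-truncations in \cite{Bon}. Pseudo-adjoints are due to \cite{Ball}. Their exactness is quoted in \cite{Chen} from \cite[Lemmas 4.11 and 4.13]{Ball}. We prove it in Lemma \ref{lem:exact} by Ballard's strategy, which goes back to \cite[Proposition 1.4]{BK}, but we need only one truncation of one chain map. The formalities on $2$-categories imitate \cite[IV.7 and IV.8]{Mac}.

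All categories and functors below are $k$-linear, and all algebras are finite dimensional.

\section{Truncations and representability}

This section contains the construction of representing objects and the proof of the equivalences (\ref{equ:dual}). We fix $A$, and write $\K=\K_A$, $\D=\D_A$ and $A_0=A/{\rm rad}(A)$.

\subsection{A finite construction}

Let $\mathcal{C}$ be a triangulated category with translation functor $\Sigma$. A functor $M$ from $\mathcal{C}$ to vector spaces is \emph{cohomological} if it turns exact triangles into exact sequences. It is \emph{locally-finite} if $\sum_{i\in \mathbb{Z}}\dim M(\Sigma^iX)<\infty$ for all $X$. The functors with both properties, together with all natural transformations, form the category $\coho(\mathcal{C})$.

By taking projective resolutions, we identify $\D$ with the homotopy category of bounded-above complexes of finitely generated projective modules with bounded cohomology. Then morphisms are represented by chain maps, and the brutal truncation $\sigma_{\geq n}X\subseteq X$ of any $X\in \D$ lies in $\K$. We identify $H^i(X)$ with $\Hom(\Sigma^{-i}A, X)$.

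Denote by $\D^{\leq n}$ and $\D^{>n}$ the full subcategories of complexes whose cohomology is concentrated in the indicated degrees. We have $\Hom(\D^{\leq n}, \D^{>n})=0$, and the good truncations give an exact triangle
\begin{align}\label{tri:good}
\tau_{\leq n}X\longrightarrow X\longrightarrow \tau_{>n}X\longrightarrow \Sigma\tau_{\leq n}X.
\end{align}
A cohomological functor on $\D^\op$ or on $\K^\op$ is called \emph{$n$-truncated} if it vanishes on $\D^{\leq n}$ or on $\K\cap \D^{\leq n}$, respectively. For example, $\Hom(-, X)$ is $n$-truncated if $X\in \D^{>n}$.

\begin{lem}\label{lem:trun}
Let $M$ be a cohomological functor on $\mathcal{C}^\op$, where $\mathcal{C}$ is $\K$ or $\D$.
\begin{enumerate}
\item If $M$ is locally-finite, then it is $n$-truncated for $n\ll 0$.
\item Let $s\colon X'\rightarrow X$ in $\mathcal{C}$ be the inclusion of a subcomplex which agrees with $X$ in degrees $\geq n$. If $M$ is $n$-truncated, then $M(s)$ is bijective.
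\end{enumerate}
\end{lem}

\begin{proof}
An object of $\K\cap \D^{\leq n}$ is isomorphic to a bounded complex of projectives in degrees $\leq n$. So it is an iterated extension of direct summands of $\Sigma^{-i}A$ with $i\leq n$. By (\ref{tri:good}) and composition series, an object of $\D^{\leq n}$ is an iterated extension of direct summands of $\Sigma^{-i}A_0$ with $i\leq n$. This gives (1). For (2), the cone $C$ of $s$ is quasi-isomorphic to $X/X'$. Hence $C$ and $\Sigma^{-1}C$ lie in $\D^{\leq n}$, and $M$ vanishes on both.
\end{proof}

The following result is the core of the paper.

\begin{prop}\label{prop:rep}
Let $M$ be an $n$-truncated cohomological functor on $\D^\op$ such that $\sum_{i\in \mathbb{Z}}\dim M(\Sigma^{i}A)<\infty$. Then $M\simeq \Hom(-, X)$ for some $X\in \D$.
\end{prop}

\begin{proof}
An element $x\in M(X)$ defines a natural transformation $\theta_x\colon \Hom(-, X)\rightarrow M$ by $f\mapsto M(f)(x)$. In particular, we have maps
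$$\theta_x^i\colon H^i(X)\longrightarrow M(\Sigma^{-i}A).$$
We call $(X, x)$ a \emph{cover} if all the $\theta_x^i$ are surjective. Covers exist: take the finite direct sum with one copy of $\Sigma^{-i}A$ for each $i$ and each vector in a basis of $M(\Sigma^{-i}A)$, and let $x$ have these vectors as its components.

Let $(X, x)$ be a cover, and let $U\stackrel{u}\rightarrow X\stackrel{v}\rightarrow Y\rightarrow \Sigma U$ be an exact triangle with $M(u)(x)=0$. Then $x=M(v)(y)$ for some $y\in M(Y)$. We have
\begin{align}\label{equ:cover}
\theta_x^i=\theta_y^i\circ H^i(v),
\end{align}
so $(Y, y)$ is again a cover.

We claim that for each $m$, there is a cover $(X, x)$ with $\theta_x^i$ injective for all $i>m$. For $m\gg 0$ the cover above will do. Assume that $(X, x)$ works for $m$. Let $u\colon (\Sigma^{-m}A)^{\oplus r}\rightarrow X$ have as its components a basis of the finite dimensional space ${\rm Ker}\,\theta_x^m$. Then $M(u)(x)=0$, and we obtain a cover $(Y, y)$. The map $H^i(v)$ is bijective for $i>m$, while $H^m(v)$ is surjective and kills ${\rm Ker}\,\theta_x^m$. By (\ref{equ:cover}), $\theta_y^i$ is injective for all $i\geq m$. The claim follows by descending induction.

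Take a cover as in the claim for $m=n$. Since $M$ vanishes on $\D^{\leq n}$, we may modify it once more, using the triangle (\ref{tri:good}). The result is a cover $(X, x)$ with $X\in \D^{>n}$ and with $\theta_x^i$ bijective for every $i$. As $A$ generates $\K$ as a thick subcategory, the five lemma shows that $\theta_x$ is bijective on $\K$. For any $Z\in \D$, both $M$ and $\Hom(-, X)$ send $\sigma_{\geq n}Z\rightarrow Z$ to a bijection by Lemma \ref{lem:trun}(2). Hence $\theta_x$ is bijective at $Z$.
\end{proof}

\subsection{The two equivalences}

The brutal truncation is not a functor on the homotopy category. However, its composition with a truncated functor is one.

\begin{lem}\label{lem:ext}
Restriction is an equivalence from the category of $n$-truncated cohomological functors on $\D^\op$ to the category of those on $\K^\op$.
\end{lem}

\begin{proof}
Let $N$ be an $n$-truncated cohomological functor on $\K^\op$. Then $\widetilde{N}(X)=N(\sigma_{\geq n}X)$ defines a linear functor on complexes and chain maps. It vanishes on $\D^{\leq n}$, because $H^i(\sigma_{\geq n}X)=H^i(X)$ for $i>n$. In particular, it vanishes on contractible complexes. A null-homotopic map factors through a contractible complex, so $\widetilde{N}$ is a functor on $\D^\op$. It is cohomological, since exact triangles arise from componentwise split short exact sequences, and $\sigma_{\geq n}$ preserves such sequences.

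Let $M$ be an $n$-truncated cohomological functor on $\D^\op$. By Lemma \ref{lem:trun}(2), the inclusions $\sigma_{\geq n}X\rightarrow X$ induce isomorphisms $N\simeq \widetilde{N}|_\K$ and $M\simeq \widetilde{M|_\K}$, which are natural in $N$ and $M$.
\end{proof}

We are now able to prove \cite[Theorem 2.8]{Chen}.

\begin{thm}\label{thm:1}
The following functors are equivalences:
\begin{align*}
\D&\longrightarrow \coho(\K^\op), & X&\mapsto \Hom(-, X)|_\K,\\
\K^\op&\longrightarrow \coho(\D), & P&\mapsto \Hom(P, -).
\end{align*}
\end{thm}

\begin{proof}
For $X\in \D$, the sum $\sum_i\dim \Hom(P, \Sigma^iX)$ is finite for $P=A$, and hence for all $P\in \K$. So both functors are well defined.

Any two representable functors on $\D^\op$ are $n$-truncated for a common $n$. Therefore the first functor is fully faithful by Yoneda's Lemma and Lemma \ref{lem:ext}. By Lemmas \ref{lem:trun}(1) and \ref{lem:ext}, each object of $\coho(\K^\op)$ extends to an $n$-truncated cohomological functor on $\D^\op$ for some $n$. This extension is representable by Proposition \ref{prop:rep}. So the first functor is dense.

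The second functor is fully faithful by Yoneda's Lemma. Let $M\in \coho(\D)$. The duality $\Hom_k(-, k)$ identifies $\D$ with $(\D_{A^\op})^\op$. Thus Lemma \ref{lem:trun}(1) and Proposition \ref{prop:rep}, applied to $A^\op$, give $M\simeq \Hom(P, -)$ with $P\in \D$. We may take $P$ to be minimal, that is, with differentials landing in the radicals. Then $\Hom_A(P^i, A_0)\simeq M(\Sigma^{-i}A_0)$, which is zero for almost all $i$. Hence $P$ is bounded.
\end{proof}

\section{Pseudo-adjunctions and triangle functors}

In this section, we deduce the $2$-categorical duality from Theorem \ref{thm:1}. We abbreviate $\Hom(X, Y)$ to $(X, Y)$.

\subsection{Existence and exactness of pseudo-adjoints}

By a \emph{$\Sigma$-functor} we mean a functor $F$ between triangulated categories, equipped with a \emph{connecting isomorphism} $\omega\colon F\Sigma\rightarrow \Sigma F$. It sends a triangle $\Delta=(P\stackrel{a}\rightarrow Q\stackrel{b}\rightarrow R\stackrel{c}\rightarrow \Sigma P)$, exact or not, to the triangle $F\Delta$ with morphisms $Fa$, $Fb$ and $\omega_P\circ Fc$. It is a \emph{triangle functor} if it preserves exact triangles. A \emph{morphism of $\Sigma$-functors} $(F, \omega)\rightarrow (F', \omega')$ is a natural transformation $\alpha$ satisfying $\Sigma\alpha_P\circ \omega_P=\omega'_P\circ \alpha_{\Sigma P}$. The $2$-morphisms in $\mathbb{K}^b$ and $\mathbb{D}^b$ are understood in this sense.

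Let $A$ and $B$ be algebras. A \emph{pseudo-adjunction} $(F, G, \Phi)$ from $A$ to $B$ consists of $\Sigma$-functors $(F, \omega)\colon \K_A\rightarrow \K_B$ and $(G, \xi)\colon \D_B\rightarrow \D_A$, and a linear isomorphism
$$\Phi\colon (FP, X)\stackrel{\sim}\longrightarrow (P, GX),$$
natural in $P\in \K_A$ and $X\in \D_B$, such that
\begin{align}\label{equ:conn}
\xi_X\circ \Phi(\Sigma f\circ \omega_P)=\Sigma\Phi(f) \quad \mbox{for all } f\colon FP\rightarrow X.
\end{align}
We call $G$ a \emph{right pseudo-adjoint} of $F$, and $F$ a \emph{left pseudo-adjoint} of $G$.

\begin{lem}\label{lem:exist}
Each triangle functor $F\colon \K_A\rightarrow \K_B$ has a right pseudo-adjoint $F^\vee$. Each triangle functor $G\colon \D_B\rightarrow \D_A$ has a left pseudo-adjoint ${^\vee G}$.
\end{lem}

\begin{proof}
Given $F$, we have the functor $\D_B\rightarrow \coho(\K_A^\op)$ sending $X$ to $(F-, X)$. Lifting it along the first equivalence in Theorem \ref{thm:1}, we obtain $G$ and $\Phi$. Given $G$, we lift $P\mapsto (P, G-)$ along the second equivalence to obtain $F$ and $\Phi$.

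It remains to supply the missing connecting isomorphism. Condition (\ref{equ:conn}) says that the following diagram commutes.
\[\xymatrix@C=50pt{
(\Sigma FP, \Sigma X)\ar[r]^-{\Sigma\Phi\Sigma^{-1}}\ar[d]_-{(\omega_P, \Sigma X)} & (\Sigma P, \Sigma GX)\\
(F\Sigma P, \Sigma X)\ar[r]^-{\Phi} & (\Sigma P, G\Sigma X)\ar[u]_-{(\Sigma P, \xi_X)}
}\]
The rows are isomorphisms, so the given column determines the other one as an isomorphism of bifunctors. By the full faithfulness in Theorem \ref{thm:1}, the latter is induced by a unique natural isomorphism $\xi$ or $\omega$.
\end{proof}

\begin{lem}\label{lem:exact}
Let $(F, G, \Phi)$ be a pseudo-adjunction. Then $F$ is a triangle functor if and only if $G$ is one.
\end{lem}

\begin{proof}
Let $\Delta$ and $\Gamma$ be exact triangles in $\K_A$ and $\D_B$, respectively. By the naturality of $\Phi$ and (\ref{equ:conn}), a triple $(p, q, r)$ is a morphism $F\Delta\rightarrow \Gamma$ if and only if $(\Phi p, \Phi q, \Phi r)$ is a morphism $\Delta\rightarrow G\Gamma$; this equivalence holds for each of the three squares separately. If one of $F$ and $G$ is a triangle functor, the axiom (TR3) applies on one side, and therefore on both:
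\begin{enumerate}
\item[$(*)$] any commutative square on the first two terms extends to a morphism $F\Delta\rightarrow \Gamma$, and likewise for $\Delta\rightarrow G\Gamma$.
\end{enumerate}

Assume that $G$ is a triangle functor. Given $\Delta$, let $\Gamma$ be an exact triangle in $\K_B$ on the first morphism of $F\Delta$. By $(*)$ there is a morphism $(1, 1, t)\colon F\Delta\rightarrow \Gamma$. For each $W\in \K_B$, the functor $(F-, W)\simeq (-, GW)$ is cohomological. So $(t, W)$ is bijective by the five lemma. Hence $t$ is an isomorphism, and $F\Delta$ is exact.

Assume that $F$ is a triangle functor. Given $\Gamma$, write
$$G\Gamma=(X\stackrel{u}\longrightarrow Y\stackrel{v}\longrightarrow Z\stackrel{w}\longrightarrow \Sigma X)$$
with $u$ a chain map. Choose $n$ such that $Z$ and $\Sigma X$ lie in $\D_A^{>n}$. The mapping cone triangle of $\sigma_{\geq n}u$ is included in that of $u$:
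\[\xymatrix@C=35pt{
\sigma_{\geq n}X\ar[r]^-{\sigma_{\geq n}u}\ar[d]^-{i} & \sigma_{\geq n}Y\ar[r]^-{b}\ar[d]^-{j} & R\ar[r]^-{c}\ar[d]^-{l} & \Sigma\sigma_{\geq n}X\ar[d]^-{\Sigma i}\\
X\ar[r]^-{u} & Y\ar[r]^-{v'} & C\ar[r]^-{w'} & \Sigma X.
}\]
The upper row $\Delta$ lies in $\K_A$, so $(*)$ gives a morphism $(i, j, r)\colon \Delta\rightarrow G\Gamma$. The inclusions $j$ and $l$ are identities in degrees $\geq n$. By Lemma \ref{lem:trun}(2), the functors $(-, Z)$ and $(-, \Sigma X)$ send them to bijections. Thus $r=tl$ for some $t\colon C\rightarrow Z$, and we may cancel $j$ and $l$ in the equalities
$$tv'j=tlb=rb=vj \quad \mbox{and} \quad wtl=wr=(\Sigma i)c=w'l.$$
So $(1, 1, t)$ is a morphism from the lower row to $G\Gamma$. For each $m$, the functor $H^m\circ G\simeq (F\Sigma^{-m}A, -)$ is cohomological. So $H^m(t)$ is bijective by the five lemma. Hence $t$ is an isomorphism, and $G\Gamma$ is exact.
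\end{proof}

\subsection{The $2$-categorical duality and autoequivalences}

The rest of the argument is formal.

\begin{lem}\label{lem:conj}
Let $(F, G, \Phi)$ and $(F', G', \Phi')$ be pseudo-adjunctions from $A$ to $B$. Then the condition
\begin{align}\label{equ:conj}
\Phi(f\circ \alpha_P)=\beta_X\circ \Phi'(f) \quad \mbox{for all } f\colon F'P\rightarrow X
\end{align}
defines a bijection between morphisms of $\Sigma$-functors $\alpha\colon F\rightarrow F'$ and $\beta\colon G'\rightarrow G$.
\end{lem}

\begin{proof}
By the full faithfulness in Theorem \ref{thm:1}, natural transformations $\alpha$ correspond to morphisms of bifunctors $(F'P, X)\rightarrow (FP, X)$, and natural transformations $\beta$ to morphisms of bifunctors $(P, G'X)\rightarrow (P, GX)$. So (\ref{equ:conj}) is a bijection between natural transformations. For a corresponding pair and $f\colon F'P\rightarrow X$, we put $g=\Phi'(\Sigma f\circ \omega'_P)$. Then (\ref{equ:conn}) and (\ref{equ:conj}) give
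\begin{align*}
\xi_X\circ \Phi(\Sigma f\circ \Sigma\alpha_P\circ \omega_P)&=\Sigma\beta_X\circ \xi'_X\circ g,\\
\xi_X\circ \Phi(\Sigma f\circ \omega'_P\circ \alpha_{\Sigma P})&=\xi_X\circ \beta_{\Sigma X}\circ g.
\end{align*}
If $\beta$ is a morphism of $\Sigma$-functors, we take $f=1_{F'P}$ and see that $\alpha$ is one. The converse follows from the faithfulness in Theorem \ref{thm:1}, since $g$ runs through all the morphisms from objects of $\K_A$ to $G'\Sigma X$.
\end{proof}

Let $(\mathbb{D}^b)^{\rm coop}$ be obtained from $\mathbb{D}^b$ by reversing its $1$-morphisms and $2$-morphisms. The following result is \cite[Theorem 3.2]{Chen}. As there, $2$-functors need not be strict.

\begin{thm}\label{thm:2}
The assignments $F\mapsto F^\vee$ and $G\mapsto {^\vee G}$ define mutually inverse $2$-equivalences between $\mathbb{K}^b$ and $(\mathbb{D}^b)^{\rm coop}$, which are the identity on objects.
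\end{thm}

\begin{proof}
We form a strict $2$-category $\mathbb{P}$. Its objects are the algebras, its $1$-morphisms are the pseudo-adjunctions of triangle functors, and its $2$-morphisms are the pairs $(\alpha, \beta)$ in Lemma \ref{lem:conj}. The composite of $(F_1, G_1, \Phi_1)$ followed by $(F_2, G_2, \Phi_2)$ is $(F_2F_1, G_1G_2, \Phi_1\Phi_2)$, and $2$-morphisms are composed componentwise. Vertical composition clearly preserves (\ref{equ:conj}). Horizontal composition preserves (\ref{equ:conn}) and (\ref{equ:conj}) by the following identities, in which the objects are omitted:
\begin{align*}
\xi_1\circ G_1\xi_2\circ \Phi_1\Phi_2(\Sigma f\circ \omega_2\circ F_2\omega_1)&=\xi_1\circ \Phi_1(\Sigma\Phi_2(f)\circ \omega_1)\\
&=\Sigma\Phi_1\Phi_2(f),\\
\Phi_1\Phi_2(f\circ \alpha_2\circ F_2\alpha_1)&=\Phi_1(\beta_2\circ \Phi_2'(f)\circ \alpha_1)\\
&=\beta_1\circ G_1'\beta_2\circ \Phi_1'\Phi_2'(f).
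\end{align*}
The two projections are strict $2$-functors
$$\mathbb{K}^b\longleftarrow \mathbb{P}\longrightarrow (\mathbb{D}^b)^{\rm coop}.$$
Both are the identity on objects. They are surjective on $1$-morphisms by Lemmas \ref{lem:exist} and \ref{lem:exact}, and bijective on the $2$-morphisms between two given $1$-morphisms by Lemma \ref{lem:conj}. So they are $2$-equivalences. Indeed, any choice of preimages of $1$-morphisms defines an inverse: its structure isomorphisms are the unique lifts of identity $2$-morphisms, and the coherence conditions hold by the uniqueness of lifts. Composing the inverse of either projection with the other projection gives the two assignments in the statement.
\end{proof}

Write ${\rm Aut}_\vartriangle(\mathcal{C})$ for the group of isomorphism classes of triangle autoequivalences of $\mathcal{C}$. We end by recovering \cite[Corollary 3.6]{Chen}.

\begin{cor}\label{cor:auto}
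Restriction is an isomorphism ${\rm Aut}_\vartriangle(\D_A)\rightarrow {\rm Aut}_\vartriangle(\K_A)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:1}, an object $P\in \D_A$ lies in $\K_A$ up to isomorphism if and only if $(P, -)$ is locally-finite. So any triangle autoequivalence $E$ of $\D_A$ restricts to $\K_A$. Choose a quasi-inverse $G$ and an isomorphism $\eta\colon {\rm Id}\rightarrow GE$ of triangle functors. Then $\Phi(f)=Gf\circ \eta_P$ defines a pseudo-adjunction $(E|_{\K_A}, G, \Phi)$. By Lemma \ref{lem:conj}, the restriction homomorphism is therefore $E\mapsto {^\vee(E^{-1})}$. This map is bijective by Theorem \ref{thm:2}.
\end{proof}

\end{document}
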